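\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp gap bound for parabolic double phase systems]{The sharp gap bound for self-improving properties of parabolic double phase systems}
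\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that very weak solutions to parabolic double phase systems have finite energy and a higher integrable gradient if $q<p+\alpha$, under a natural integrability condition on the solution itself. Here $p>1$ is arbitrary, and the modulating coefficient is $\alpha$-H\"older continuous in space and only measurable in time. The case $q=p+\alpha$ is included for bounded solutions. The energy identity and uniqueness hold for $q\le p+\alpha$. For every $q>p+\alpha$ and $n\ge2$, all these properties fail for bounded solutions of the homogeneous model equation.
\end{abstract}

\keywords{Very weak solution, Parabolic double phase systems, Higher integrability, Lipschitz truncation, Non-uniqueness}
\subjclass[2020]{35D30, 35K55, 35K65, 35B65}
\maketitle

\section{Introduction}

This paper is concerned with very weak solutions $u:\Om_T\to\RR^N$ to parabolic systems of double phase type
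\begin{equation}\label{me}
u_t-\dv\mA(z,\na u)=-\dv\bigl(|F|^{p-2}F+a(z)|F|^{q-2}F\bigr)\quad\text{in }\Om_T=\Om\times(0,T).
\end{equation}
Here $\Om\subset\RR^n$ is open, $n\ge2$, $N\ge1$, $z=(x,t)$ and $1<p\le q<\infty$. The Carath\'eodory vector field $\mA:\Om_T\times\RR^{Nn}\to\RR^{Nn}$ is subject to
\begin{equation}\label{str}
\ip{\mA(z,\xi)}{\xi}\ge\nu\bigl(|\xi|^p+a(z)|\xi|^q\bigr),\qquad
|\mA(z,\xi)|\le L\bigl(|\xi|^{p-1}+a(z)|\xi|^{q-1}\bigr)
\end{equation}
with $0<\nu\le L$. The coefficient $a$ is measurable in $t$ and satisfies, for some $\alpha\in(0,1]$,
\begin{equation}\label{coef}
0\le a\le L,\qquad |a(x,t)-a(y,t)|\le L|x-y|^\alpha\quad\text{for all }x,y\in\Om,\ t\in(0,T).
\end{equation}
No continuity in time is assumed. We write
\[
H(z,\varrho):=\varrho^p+a(z)\varrho^q\qquad(\varrho\ge0),
\]
and shorten this to $H(\varrho)$ when the point $z$ is understood. The model case is
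\begin{equation}\label{model}
u_t=\dv\mA_0(z,\na u),\qquad \mA_0(z,\xi):=|\xi|^{p-2}\xi+a(z)|\xi|^{q-2}\xi .
\end{equation}

Energies of this kind go back to Zhikov \cite{Zh}. Their regularity depends on the size of the gap $q-p$ relative to $\alpha$. In the stationary case, minimizers are regular if $q/p<1+\alpha/n$, and bounded minimizers are regular if $q\le p+\alpha$ \cite{CM1,CM2}. Large gaps allow the Lavrentiev phenomenon \cite{ELM,BDS}. We ask for which gaps the evolutionary system \eqref{me} improves the integrability of its solutions, which are understood as follows.

\begin{definition}
Let $|F|^{p-1}+a|F|^{q-1}\in L^1_{\loc}(\Om_T)$. A map $u$ is a very weak solution to \eqref{me} if $u$, $\na u$ and $|\na u|^{p-1}+a|\na u|^{q-1}$ are locally integrable and \eqref{me} holds in the sense of distributions. It is a weak solution if in addition $H(z,|\na u|)\in L^1_{\loc}(\Om_T)$.
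\end{definition}

For $a\equiv0$, very weak solutions whose gradient is integrable to a power close to $p$ are weak solutions. This is due to Iwaniec and Sbordone \cite{IS} and Lewis \cite{Le} in the elliptic case. The parabolic case with $p>2n/(n+2)$ is due to Kinnunen and Lewis \cite{KL2}, who also proved higher integrability \cite{KL1}. Some closeness to $p$ is necessary \cite{CT}. Baasandorj, Byun and Kim \cite{BBK} obtained the self-improving property for elliptic double phase systems with $q/p<1+\alpha/n$. See \cite{Ka} for systems of higher order and \cite{SS} for Orlicz growth.

For \eqref{me}, the results known to us concern weak solutions. For $a\in C^{\alpha,\alpha/2}$, Kim, Kinnunen and Moring \cite{KKM} proved higher integrability when
\begin{equation}\label{old}
2\le p<q\le p+\frac{2\alpha}{n+2}.
\end{equation}
Kim and S\"arki\"o \cite{KS} treated $2n/(n+2)<p<2$ under a smaller gap, and energy estimates and uniqueness in the natural energy space were derived in \cite{KKS}. For bounded weak solutions with $p\ge2$, higher integrability has been extended to $q\le p+\alpha$ \cite{KO,CGK}. All these works need regularity of $a$ in time. Existence and uniqueness for scalar equations without such regularity are studied in \cite{BGS1}.

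Our main theorem covers very weak solutions, every $p>1$ and coefficients that are measurable in time, with a gap bound that does not involve the dimension. We refer to $n,N,p,q,\alpha,\nu,L$ as the \emph{data}, and we collect the terms on the right-hand side of the usual Caccioppoli inequality in
\[
\Theta:=1+|u|^2+H(z,|u|)+H(z,|F|).
\]

\begin{theorem}\label{main}
Assume \eqref{str}, \eqref{coef} and $q<p+\alpha$. There is $\delta_0\in(0,1)$, depending only on the data, with the following property. If $u$ is a very weak solution to \eqref{me}, $V\Subset U\Subset\Om_T$ are open and $\gamma\in[0,1]$, then
\begin{equation}\label{main:est}
\int_V H(z,|\na u|)^{1+\gamma(1-\delta_0)}\,dz\le C\int_U\Bigl(H(z,|\na u|)^{\delta_0}+\Theta^{1+\gamma}\Bigr)dz,
\end{equation}
where $C$ depends only on the data, $U$ and $V$. If $u$ is bounded in $U$, the same holds for $q=p+\alpha$, with $\delta_0$ and $C$ depending also on $\|u\|_{L^\infty(U)}$.
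\end{theorem}

The choice $\gamma=0$ turns very weak solutions into weak solutions, and $\gamma>0$ gives higher integrability. In the customary class $L^\infty_tL^2_x$, the terms of $\Theta$ that contain $u$ need no separate assumption.

\begin{corollary}\label{cor}
Assume \eqref{str}, \eqref{coef} and
\begin{equation}\label{range}
q<p+\min\Bigl\{\alpha,\frac{2(p+\alpha)}{n}\Bigr\}.
\end{equation}
There is $\delta_1\in(0,1)$, depending only on the data, such that every very weak solution $u\in L^\infty_{\loc}(0,T;L^2_{\loc}(\Om))$ with $H(z,|\na u|)^{\delta_1}+H(z,|F|)\in L^1_{\loc}$ is a weak solution. If moreover $p>2n/(n+2)$ and $H(z,|F|)\in L^{1+\gamma}_{\loc}$ with $\gamma>0$, then $H(z,|\na u|)\in L^{1+\ve}_{\loc}$ for some $\ve>0$ depending only on the data and $\gamma$.
\end{corollary}

The range \eqref{range} is always larger than \eqref{old}. It reduces to $q<p+\alpha$ when $2p\ge(n-2)\alpha$, in particular for $n\le4$, and for $n\le6$ if $p\ge2$. For the energy identity and for uniqueness we reach the endpoint without boundedness.

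\begin{theorem}\label{uniq}
Assume \eqref{str}, \eqref{coef} and $q\le p+\alpha$.
\begin{enumerate}
\item[(i)] Every weak solution with $\Theta\in L^1_{\loc}$ satisfies, for all $\eta\in C_c^\infty(\Om_T)$,
\[
\int\ip{\mA(z,\na u)-\mA_0(z,F)}{\na(\eta u)}\,dz=\frac12\int|u|^2\eta_t\,dz .
\]
\item[(ii)] Let $\Om$ be a bounded Lipschitz domain or the torus $\TT^n=\RR^n/\ZZ^n$, and let $\mA(z,\cdot)$ be monotone. Let $u,v$ be solutions to \eqref{me} with $H(z,|\na u|)+H(z,|\na v|)\in L^1(\Om_T)$ and $u-v\in L^1(0,T;W^{1,1}_0(\Om))$. If $(u-v)(t)\to0$ in distributions as $t\downarrow0$, then $u=v$.
\end{enumerate}
\end{theorem}

The threshold $p+\alpha$ is optimal in both theorems, for every $p$ and every $n\ge2$.

\begin{theorem}\label{counter}
Let $n\ge2$, $N=1$, $p>1$, $\alpha\in(0,1]$ and $q>p+\alpha$. For each of the two properties below there are a coefficient $a$ satisfying \eqref{coef} and a bounded very weak solution $u$ to \eqref{model} on $\TT^n\times\RR$, with $u=0$ for $t<0$, which has that property.
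\begin{enumerate}
\item[(i)] $H(z,|\na u|)\in L^1(\TT^n\times\RR)$, but $\na u\notin L^{p+\ve}_{\loc}$ for every $\ve>0$. In particular $u\not\equiv0$, so the energy identity and uniqueness fail.
\item[(ii)] $H(z,|\na u|)^\delta\in L^1_{\loc}$ for every $\delta\in(0,1)$, but $\na u\notin L^p_{\loc}$.
\end{enumerate}
\end{theorem}

We now describe the main ideas. As in \cite{Le,KL2,BBK}, we test the system with a Lipschitz truncation at a level $\la$ and then integrate over the levels. Three ingredients are added to this scheme.

First, we compose the truncation with a function that cuts off amplitudes above a height $M$. The test function is then bounded by $cM$, so the argument can be localized to cubes of side $M/\la$. On such cubes $H(\cdot,t,\la)$ is essentially constant as soon as $M^\alpha\la^{q-p-\alpha}\lesssim1$. That bounded amplitudes lead to the gap $p+\alpha$ is known from \cite{CM2,BGS2}. Second, we measure time on each cube by the clock $\int H(x,t,\la)\,dt$. This restores the geometry of the heat equation and uses no regularity in $t$. Third, we show that the truncation error carries a weight $(1+|u|/M)^{-s}$. With $M=\la^\kappa$, large gradients and large values of $u$ can then be treated together, through the level sets of a single function comparable to $1+|F|+|\na u|+|u|^{1/\kappa}$. This is what allows unbounded solutions of systems.

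The examples receive their energy from infinitely fine scales. They rest on a cut-and-slide cascade of the kind introduced for transport equations by Aizenman \cite{Ai} and Depauw \cite{De}. We show that the diffusion equation \eqref{model} can imitate such a transport with summable losses. To this end the transported profile is replaced by a staircase, and the $q$-phase, which carries most of the flux, is placed on its plateaus. Separating the supports of flux and gradient is also the principle of Zhikov's example \cite{Zh}.

\begin{remark}
For $p>n$ the elliptic range $q/p<1+\alpha/n$ of \cite{BBK} extends beyond $p+\alpha$, so the obstruction in Theorem \ref{counter} is a parabolic one. The optimality refers to the class \eqref{coef}: the coefficients in our examples are discontinuous in time. We do not decide whether Theorem \ref{main} holds for unbounded solutions when $q=p+\alpha$. Nor do we claim that the second entry in \eqref{range}, which matters only in high dimensions, is optimal.
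\end{remark}

\begin{remark}
The proof of \eqref{main:est} uses only the following properties of $H$. The quotient $H(z,\varrho)/\varrho^p$ is non-decreasing, $H(z,\varrho)/\varrho^q$ is non-increasing, $1\le H(z,1)\le c$, and there is $\kappa\in(0,1/4]$ such that
\[
H(x,t,\la)\le cH(y,t,\la)\quad\text{whenever }\la\ge1\text{ and }|x-y|\le2\sqrt n\,\la^{\kappa-1}.
\]
It therefore also applies to $H=\varrho^{p(x,t)}$, where $1<\inf p\le\sup p<\infty$ and $p$ is log-H\"older continuous in $x$, uniformly in $t$, and measurable in $t$. Continuity in both variables is required in \cite{BD,BL}.
\end{remark}

Section \ref{sec2} contains notation and two elementary lemmas. The estimate on level sets is derived in Section \ref{sec3}. Theorems \ref{main}, \ref{uniq} and \ref{counter} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}.

\section{Preliminaries}\label{sec2}

Unless stated otherwise, $c$ denotes a constant that depends only on the data and may change from line to line. The symbol $\na$ is the spatial gradient, $\chi_E$ is the indicator of $E$, and $(w)_E=\fint_Ew$. A parabolic cube is a set
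\[
Q_r(z)=\bigl(x+(-r,r)^n\bigr)\times(t-r^2,t+r^2),\qquad Q_r:=Q_r(0).
\]
We let $\mM g(z)$ be the supremum of $\fint_Q|g|$ over all parabolic cubes $Q\ni z$. This function is lower semicontinuous, $|g|\le\mM g$ a.e., and $\mM$ is bounded on $L^m(\RR^{n+1})$ for $m>1$. By distinguishing the cases $\varrho_2\le\epsilon\varrho_1$ and $\varrho_2>\epsilon\varrho_1$, one obtains Young's inequality in the form
\begin{equation}\label{young}
\varrho_2\,\frac{H(\varrho_1)}{\varrho_1}\le\epsilon H(\varrho_1)+\epsilon^{1-q}H(\varrho_2)\qquad(0<\epsilon\le1).
\end{equation}
We shall use the standard parabolic Poincar\'e inequality.

\begin{lemma}\label{poin}
Let $w_t=\dv G$ in a parabolic cube $Q$ of radius $r$, with $w,\na w,G\in L^1(Q)$. Then, with $c=c(n,N)$,
\[
\fint_Q|w-(w)_Q|\,dz\le cr\fint_Q(|\na w|+|G|)\,dz,
\]
and $|w(z)-(w)_Q|\le cr\,\mM\bigl(\chi_Q(|\na w|+|G|)\bigr)(z)$ at every parabolic Lebesgue point $z\in Q$ of $w$.
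\end{lemma}

\begin{proof}
Let $\zeta$ be a smooth probability density supported in the spatial cube, with $|\zeta|+r|\na\zeta|\le cr^{-n}$. By the equation, $t\mapsto\int w\zeta\,dx$ has essential oscillation at most $cr\fint_Q|G|$. The Poincar\'e inequality on time slices now gives the first claim. For the second, contract $Q$ parabolically towards $z$ by the factors $2^{-j}$, and sum the first estimate over the resulting nested cubes.
\end{proof}

The next lemma contains the integrations over levels that underlie the arguments of Lewis \cite{Le} and Gehring \cite{Ge}.

\begin{lemma}\label{levels}
Let $\mu$ be a $\sigma$-finite measure on a set $U$ and let $\La:U\to[1,\infty)$ be measurable. Let $\beta>0$, $K\ge1$, $\la_0\ge1$ and $0<\ve\le\beta/(4K)$, and put
\[
I(\la):=\int_{\{\La>\la\}}(\la/\La)^\beta\,d\mu .
\]
\begin{enumerate}
\item[(i)] If $\int\La^{-\ve}d\mu<\infty$ and $\mu(\{\La\le\la\})\le KI(\la)+b$ for all $\la\ge\la_0$, then $\mu(U)\le2b$.
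\item[(ii)] If $\mu(U)<\infty$ and $\mu(\{\La>\la\})\le KI(\la)+b(\la)$ for all $\la\ge\la_0$, then
\[
\int\La^\ve\,d\mu\le2\la_0^\ve\mu(U)+2\ve\int_{\la_0}^\infty\la^{\ve-1}b(\la)\,d\la .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k\ge\la_0$. For (i), multiply by $\ve k^\ve\la^{-1-\ve}$ and integrate over $(k,\infty)$. Fubini's theorem gives
\[
\int\min\{1,(k/\La)^\ve\}\,d\mu\le\frac{K\ve}{\beta-\ve}\int_{\{\La>k\}}(k/\La)^\ve\,d\mu+b .
\]
For (ii), multiply by $\ve\la^{\ve-1}$ and integrate over $(\la_0,k)$. With $\La_k=\min\{\La,k\}$ we get
\[
\int\La_k^\ve\,d\mu-\la_0^\ve\mu(U)\le\frac{K\ve}{\beta+\ve}\int\La_k^\ve\,d\mu+\ve\int_{\la_0}^\infty\la^{\ve-1}b(\la)\,d\la .
\]
In both cases the first integral on the right is finite and its coefficient is at most $1/3$. We absorb it and let $k\to\infty$.
\end{proof}

\section{Energy estimates on level sets}\label{sec3}

This section uses only the conservation law $u_t=\dv\sigma$. The relation between $\sigma$ and $\na u$ plays no role.

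\subsection{Basic settings}\label{set}
\begin{enumerate}
\item[1.] We fix $\theta:=\frac12\min\{p-1,1\}$ and $s:=\theta/(2q)$. For $m\in[p,q]$ we have $\max\{1,m-1\}\le m-2\theta$, and hence
\begin{equation}\label{expo}
(1+2s)\max\{1,m-1\}\le m-\theta .
\end{equation}
\item[2.] We fix a smooth $\Psi:\RR^N\to[0,\infty)$ which equals $|v|^2/2$ for $|v|\le1$ and is constant for $|v|\ge2$. For $M\ge1$ we put $\Psi_M(v):=M^2\Psi(v/M)$. Then
\begin{equation}\label{psi}
\Psi_M(v)\le c|v|^2,\qquad|D\Psi_M(v)|\le c\min\{|v|,M\},\qquad|D^2\Psi_M|\le c .
\end{equation}
\item[3.] Let $U\Subset\Om_T$ be open. We call $(u,\sigma,\ell)$ \emph{admissible} in $U$ if $u\in L^1(U)$, $u_t=\dv\sigma$ in $U$, $\ell\ge1$, and
\[
|\na u|\le\ell,\qquad|\sigma|\le2(L+1)\frac{H(\ell)}{\ell},\qquad\int_UH(\ell)\ell^{-\theta}\,dz<\infty .
\]
\item[4.] For an admissible triple and a cut-off function $\eta$ we set
\[
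J_{\la,M}:=\chi_{\{\ell\le\la\}}\,\eta\,\ip{\sigma}{\na[D\Psi_M(u)]}+\ip{\sigma}{D\Psi_M(u)\otimes\na\eta}-\Psi_M(u)\eta_t .
\]
\end{enumerate}
If $\ell\le\la$ everywhere, then $\int J_{\la,M}\,dz=0$ by the chain rule. Our aim is to bound this integral in general.

\subsection{Lipschitz truncation and an approximate chain rule}
We begin at unit scale. Step 1 of the following proof is a variant of the parabolic Lipschitz truncation of \cite{KL2,DSSV}. Step 2 produces the weight.

\begin{lemma}\label{unit}
Let $w\in L^1(Q_2,\RR^N)$ satisfy $w_t=\dv G$ in $Q_2$, where $|\na w|+|G|\le Kg$ and $g\in L^{1+2s}(Q_2)$. Let $\varphi$ be a Lipschitz function vanishing outside $Q_1$, and put
\[
j:=\chi_{\{g\le1\}}\,\varphi\,\ip{G}{\na[D\Psi(w)]}+\ip{G}{D\Psi(w)\otimes\na\varphi}-\Psi(w)\varphi_t .
\]
Then, with $c=c(n,N,s,K)$,
\[
\Bigl|\int j\,dz\Bigr|\le c\,\|\varphi\|_{W^{1,\infty}(\RR^{n+1})}\int_{Q_2\cap\{g>1\}}\frac{g^{1+2s}}{(1+|w|)^{s}}\,dz .
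\]
\end{lemma}

\begin{proof}
Assume $\|\varphi\|_{W^{1,\infty}}=1$. Subtracting a constant from $\Psi$ does not change $\int j\,dz$, so in this proof we take $\Psi(v)=0$ for $|v|\ge2$. Put
\[
g_1:=g\chi_{Q_2\cap\{g>1\}},\quad m:=\mM g_1,\quad X:=\int g_1^{1+s}\,dz,\quad Y:=\int_{Q_2} g_1^{1+2s}(1+|w|)^{-s}\,dz .
\]
Then $X<\infty$, and
\begin{equation}\label{triv}
\int m^{1+s}\,dz\le cX,\qquad |j|\le c(1+g_1)\chi_{Q_1\cap\{|w|<2\}} .
\end{equation}

\textbf{Step 1: The bound $|\int j\,dz|\le cX$.} By \eqref{triv} we have $|\int j\,dz|\le c(1+X)$, so we may assume that $X$ is smaller than a fixed constant. The set $E:=\{m>1\}$ is open, $|E|\le\int_Em\,dz\le cX$, and $g\le1$ a.e.\ in $Q_2\setminus E$. Let
\[
d(z):=\min_{z'\notin E}\bigl(|x-x'|^2+|t-t'|\bigr)^{1/2}.
\]
Since $d^{n+2}\le c|E|$, we may assume $d\le1/4$. For $0<\ve<1/4$ put $r:=(d^2+\ve^2)^{1/2}$. The function $d$ is $1$-Lipschitz in $x$, and $d^2$ is $1$-Lipschitz in $t$. Thus $r$ is Lipschitz, with $|\na r|\le1$ and $|r_t|\le1/(2r)$. For $z\in Q_1$, the cube $Q_{r(z)}(z)$ lies in $Q_2$ and contains a point outside $E$. Therefore
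\begin{equation}\label{avg}
\fint_{Q_{r(z)}(z)}g\,dz'\le2 .
\end{equation}

Fix a probability density $\rho\in C_c^\infty(Q_1)$ and let $w_\varrho(z):=\int\rho(y,\tau)\,w(x+\varrho y,t+\varrho^2\tau)\,dy\,d\tau$. This is smooth in $(z,\varrho)$. The derivatives of the kernel have zero mean, so
\[
|\na w_\varrho(z)|+|\partial_\varrho w_\varrho(z)|+\varrho|\partial_tw_\varrho(z)|\le\frac c\varrho\fint_{Q_\varrho(z)}|w-(w)_{Q_\varrho(z)}|\,dz' .
\]
Define the Lipschitz map $W(z):=w_{r(z)}(z)$ on $Q_1$. By Lemma \ref{poin} and \eqref{avg},
\begin{equation}\label{W}
|\na W|+r|W_t|\le c,\qquad|w-W|\le cr(1+m)\qquad\text{a.e.\ in }Q_1 .
\end{equation}
We test $w_t=\dv G$ with $\varphi D\Psi(W)$ and use $W\cdot\partial_t[D\Psi(W)]=\partial_t[W\cdot D\Psi(W)-\Psi(W)]$. The result is $\int j_\ve\,dz=0$, where
\begin{align*}
j_\ve:={}&\varphi\ip{G}{\na[D\Psi(W)]}+\ip{G}{D\Psi(W)\otimes\na\varphi}\\
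&-\bigl(\Psi(W)+D\Psi(W)\cdot(w-W)\bigr)\varphi_t-\varphi\,(w-W)\cdot\partial_t[D\Psi(W)] .
\end{align*}
By \eqref{W}, $|j_\ve|\le c(1+m)$ uniformly in $\ve$.

On $Q_1\setminus E$ we have $W=w_\ve$, and hence the derivatives of these two maps agree a.e.\ there. At Lebesgue points in this set, $w_\ve\to w$, $\na w_\ve\to\na w$, $|w-w_\ve|\le c\ve$, and
\[
\ve|\partial_tw_\ve(z)|=\ve|\dv G_\ve(z)|\le c\fint_{Q_\ve(z)}|G-G(z)|\,dz'\to0 .
\]
Thus $j_\ve\to j$ a.e.\ in $Q_1\setminus E$ along a sequence $\ve\to0$. Dominated convergence yields
\[
\Bigl|\int j\,dz\Bigr|=\lim_{\ve\to0}\Bigl|\int_E(j-j_\ve)\,dz\Bigr|\le c\int_Em\,dz\le cX .
\]

\textbf{Step 2: The weight.} Let $\omega:=1+|(w)_{Q_2}|$. By Lemma \ref{poin},
\begin{equation}\label{osc}
|w-(w)_{Q_2}|\le c_1(1+m)\quad\text{a.e.\ in }Q_2 .
\end{equation}
Almost everywhere on $\{g_1>0\}$ we have $m>1$, and so $1+|w|\le c\omega m$. H\"older's inequality and \eqref{triv} give
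\[
X\le\Bigl(\int_{\{g_1>0\}} g_1^{1+2s}m^{-s}\,dz\Bigr)^{\frac{1+s}{1+2s}}\Bigl(\int m^{1+s}\,dz\Bigr)^{\frac{s}{1+2s}}\le c(\omega^sY)^{\frac{1+s}{1+2s}}X^{\frac s{1+2s}} .
\]
Hence $X\le c\omega^sY$. If $\omega\le2(c_1+3)$, the lemma follows from Step 1.

Otherwise \eqref{osc} shows that $c_1m\ge\omega/2$ a.e.\ on $Q_2\cap\{|w|<2\}$. Consequently
\[
|Q_2\cap\{|w|<2\}|\le c\omega^{-1-s}X\le cY .
\]
Since also $\int_{\{|w|<2\}}g_1\,dz\le3^sY$, the second inequality in \eqref{triv} gives $|\int j\,dz|\le cY$.
\end{proof}

The next lemma transfers this estimate to double phase growth.

\begin{lemma}\label{key}
Let $(u,\sigma,\ell)$ be admissible in $U$, let $0\le\eta\in C^1_c(U)$ and let $D\ge1$. There is $\la_0\ge1$, depending only on $n$ and the distance from $\supp\eta$ to $\partial U$, such that whenever
\begin{equation}\label{bal}
\la\ge\la_0,\qquad1\le M\le\la^{1/4},\qquad M^\alpha\la^{q-p-\alpha}\le D,
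\end{equation}
we have
\[
\Bigl|\int J_{\la,M}\,dz\Bigr|\le c\int_{U\cap\{\ell>\la\}}\bigl(\eta+\la^{-1/2}\|\eta\|_{C^1}\bigr)H(\ell)\Bigl(\frac\la\ell\Bigr)^\theta\Bigl(1+\frac{|u|}M\Bigr)^{-s}dz ,
\]
with $c$ depending only on the data and $D$.
\end{lemma}

\begin{proof}
Let $r:=M/\la$, and extend $a$ by zero to $t\notin(0,T)$. For $x_i\in r\ZZ^n\cap\Om$ and $k\in\ZZ$ define
\[
h_i(t):=H(x_i,t,\la),\qquad\Phi_{ik}(x,t):=\Bigl(\frac{x-x_i}r,\ \frac1{M^2}\int_0^th_i(t')\,dt'-k\Bigr),\qquad P_{ik}:=\Phi_{ik}^{-1}(Q_2).
\]
Each $\Phi_{ik}$ is bi-Lipschitz, and the sets $P_{ik}$ have overlap at most $c(n)$. Since $r\le\la^{-3/4}$ and $M^2/h_i\le M^2\la^{-p}\le\la^{-1/2}$, their diameters are at most $c(n)\la^{-1/2}$. We keep only those $P_{ik}$ that meet $\supp\eta$. They lie in $U$ if $\la_0$ is large. By \eqref{coef} and \eqref{bal}, $|H(z,\la)-h_i(t)|\le cr^\alpha\la^q\le cD\la^p$ on $P_{ik}$. Hence
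\begin{equation}\label{comp}
c^{-1}h_i(t)\le H(z,\la)\le ch_i(t)\quad\text{on }P_{ik}.
\end{equation}

Choose $0\le\zeta_0\in C_c^\infty(-1,1)$ whose integer translates sum to one, and let $\zeta(y,\tau):=\zeta_0(y_1)\cdots\zeta_0(y_n)\zeta_0(\tau)$. Summing first over $k$ and then over $i$, we see that $\eta=\sum_{i,k}\eta_{ik}$ with $\eta_{ik}:=\eta\cdot(\zeta\circ\Phi_{ik})$.

Fix $i,k$ and regard the following as functions of $(y,\tau)=\Phi_{ik}(z)\in Q_2$:
\[
w:=\frac uM,\qquad G:=\frac{\la\sigma}{h_i},\qquad g:=\max\Bigl\{\frac\ell\la,\frac{\la H(z,\ell)}{\ell H(z,\la)}\Bigr\},\qquad\varphi:=\eta_{ik}.
\]
Lipschitz test functions are allowed in $u_t=\dv\sigma$, so the change of variables gives $w_\tau=\dv_yG$. We have $\na_yw=\na u/\la$, and thus $|\na_yw|+|G|\le cg$ by \eqref{comp}. Moreover $g>1$ exactly where $\ell>\la$. At such points $H(\ell)/H(\la)=(\ell/\la)^m$ for some $m\in[p,q]$, so \eqref{expo} gives
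\begin{equation}\label{gpow}
H(\la)g^{1+2s}\le H(\ell)(\la/\ell)^\theta .
\end{equation}
In particular $g\in L^{1+2s}(Q_2)$. The bounds on $r$, on $M^2/h_i$ and on the diameter of $P_{ik}$ show that
\[
\|\varphi\|_{W^{1,\infty}}\le c\bigl(\eta(z)+\la^{-1/2}\|\eta\|_{C^1}\bigr)\quad\text{for every }z\in P_{ik}.
\]
Finally, $h_i\,dz=r^nM^2\,dy\,d\tau$. With $\eta_{ik}$ in place of $\eta$, the function $J_{\la,M}$ equals $h_i\cdot(j\circ\Phi_{ik})$, where $j$ is as in Lemma \ref{unit}. We apply that lemma, use \eqref{comp} and \eqref{gpow}, and sum over $i$ and $k$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

We may assume that the right-hand side of \eqref{main:est} is finite. Constants denoted by $C$ may depend on $U$ and $V$, while those denoted by $c$ do not. When $q=p+\alpha$, both may depend on $\|u\|_{L^\infty(U)}$. We distinguish two cases.
\begin{itemize}
\item If $q<p+\alpha$, let $\kappa: =\min\{1/4,\,1-(q-p)/\alpha\}$, $M:=\la^\kappa$ and $D:=1$.
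\item If $q=p+\alpha$, let $\kappa:=1/4$, $M:=1+\|u\|_{L^\infty(U)}$ and $D:=M^\alpha$, and increase $\la_0$ so that $\la_0\ge M^4$.
\end{itemize}
In both cases \eqref{bal} holds for all $\la\ge\la_0$. Put $\beta:=s\kappa$ and
\[
f:=1+|F|,\quad\ell:=f+|\na u|,\quad\La:=\max\{\ell,|u|^{1/\kappa}\},\quad\sigma:=\mA(z,\na u)-\mA_0(z,F).
\]
Let $\ve_0\in(0,\beta/4]$ be a number to be fixed in Step 3, and let $\delta_0:=1-\ve_0/q$. Note that $\ve_0\le\min\{\theta,\kappa,1/8\}$. Since $H(\ell)\le(1+L)\ell^q$,
\begin{equation}\label{B}
B:=\int_UH(\ell)\ell^{-\ve_0}\,dz\le c\int_U\bigl(H(|\na u|)^{\delta_0}+\Theta\bigr)dz<\infty .
\end{equation}
Hence $(u,\sigma,\ell)$ is admissible in $U$. Take $\zeta\in C_c^\infty(U)$ with $0\le\zeta\le1$ and $\zeta=1$ on $V$. Set $\eta:=\zeta^q$ and $d\mu:=\eta H(\ell)\,dz$, and define $I(\la)$ as in Lemma \ref{levels}.

\textbf{Step 1: Coercivity.} Choose $K_0\ge2$ with $K_0^{1-p}\le2^{-q-1}\nu$. Where $\ell>K_0f$ we have $|\na u|\ge\ell/2$, so \eqref{str} gives
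\[
\ip{\sigma}{\na u}\ge2^{-q}\nu H(\ell)-\ell\,\frac{H(f)}f\ge2^{-q-1}\nu H(\ell).
\]
Elsewhere $|\ip{\sigma}{\na u}|+H(\ell)\le cH(f)$. Since $|\na\eta|\le C\zeta^{q-1}$, inequality \eqref{young} with $\epsilon$ a small multiple of $\zeta$ yields
\begin{equation}\label{flux}
|\sigma||u||\na\eta|\le\nu_1\eta H(\ell)+CH(|u|),\qquad\nu_1:=2^{-q-2}\nu .
\end{equation}
Define
\[
e:=\ip{\sigma}{\na(\eta u)}-\tfrac12|u|^2\eta_t,\qquad\Theta_0:=|u|^2+H(|u|)+H(f)\chi_{\{\ell\le K_0f\}}\le c\Theta .
\]
We have shown that
\begin{equation}\label{coer}
\nu_1\eta H(\ell)-C\Theta_0\le e\le c\eta H(\ell)+C\Theta_0 .
\end{equation}

\textbf{Step 2: The level set inequality.} We claim that for $\la\ge\la_0$,
\begin{equation}\label{level}
\Bigl|\int_{\{\La\le\la\}}e\,dz\Bigr|\le c_*I(\la)+C\int_{U\cap\{\La>\la\}}\Theta_0\,dz+C\la^{-1/4}B,
\end{equation}
with $c_*$ independent of $\ve_0$, $U$ and $V$.

On $\{\ell>\la\}$ we have $(\la/\ell)^\theta(1+|u|/M)^{-s}\le(\la/\La)^\beta$. Where $\La=\ell$, this follows from $\beta\le\theta$. Where $\La=|u|^{1/\kappa}$ we must be in the case $q<p+\alpha$, and then $(M/|u|)^s=(\la/\La)^\beta$. Also $(\la/\ell)^\theta\le(\la/\ell)^{\ve_0}$ on this set. Therefore Lemma \ref{key} gives
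\[
\Bigl|\int J_{\la,M}\,dz\Bigr|\le cI(\la)+C\la^{-1/4}B .
\]
On $\{\La\le\la\}$ we have $\ell\le\la$ and $|u|\le M$, so $J_{\la,M}=e$ there. It remains to estimate $J_{\la,M}$ on $\{\La>\la\}$. Its last term is bounded by $C|u|^2$, and the other two vanish unless $|u|<2M$.

Suppose that $|u|<2M$ and $\ell\le\la$. Then $q<p+\alpha$ and $\la<\La<2^{1/\kappa}\la$, so $(\la/\La)^\beta\ge1/2$. By \eqref{psi} and \eqref{flux}, the two terms are bounded by $c\eta H(\ell)(\la/\La)^\beta+CH(|u|)$. If instead $\ell>\la$, the first term vanishes and the second is bounded by
\[
CM\frac{H(\ell)}\ell\le C\la^{\frac14+\ve_0-1}H(\ell)\ell^{-\ve_0}\le C\la^{-1/4}H(\ell)\ell^{-\ve_0}.
\]
This proves \eqref{level}.

\textbf{Step 3: Finite energy.} Let $K:=\max\{1,c_*/\nu_1\}$ and fix $\ve_0:=\beta/(4K)$. By \eqref{coer} and \eqref{level},
\[
\mu(\{\La\le\la\})\le KI(\la)+CB+C\int_U\Theta\,dz\qquad(\la\ge\la_0).
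\]
Since $\int\La^{-\ve_0}d\mu\le B$, Lemma \ref{levels}(i) gives
\begin{equation}\label{fin}
\int\eta H(\ell)\,dz\le CB+C\int_U\Theta\,dz .
\end{equation}
In view of \eqref{B}, this is \eqref{main:est} for $\gamma=0$.

\textbf{Step 4: Higher integrability.} Now $e$ is integrable, and $I(\la)\to0$ as $\la\to\infty$. Hence \eqref{level} gives $\int e\,dz=0$. The left-hand side of \eqref{level} therefore equals $|\int_{\{\La>\la\}}e\,dz|$, and \eqref{coer} yields
\[
\mu(\{\La>\la\})\le KI(\la)+C\int_{U\cap\{\La>\la\}}\Theta_0\,dz+C\la^{-1/4}B\qquad(\la\ge\la_0).
\]
Let $\gamma\in(0,1]$ and $\ve:=\gamma\ve_0$. By Lemma \ref{levels}(ii) and \eqref{fin},
\[
\int\eta H(\ell)\La^\ve\,dz\le CB+C\int_U(\Theta+\Theta_0\La^\ve)\,dz .
\]
If $\La=|u|^{1/\kappa}$, or if $\La=\ell\le K_0f$, then $\La^\ve\le c\Theta^\gamma$, because $\ve\le\gamma\kappa$ and $|u|+f\le c\Theta$. In the remaining case $\La=\ell>K_0f$ we have $|u|\le\ell^{1/4}$, so that
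\[
\Theta_0\La^\ve=\bigl(|u|^2+H(|u|)\bigr)\ell^\ve\le2H(\ell)\ell^{\ve-1/2}\le2H(\ell)\ell^{-\ve_0}.
\]
Thus $\int_VH(\ell)\ell^\ve\,dz\le CB+C\int_U\Theta^{1+\gamma}dz$. Since $H(\ell)^{\gamma(1-\delta_0)}=H(\ell)^{\ve/q}\le c\ell^\ve$, estimate \eqref{main:est} follows from \eqref{B}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
We work in a cylinder $B_{2R}\times(t_1,t_2)\Subset\Om_T$ with $R\le1$, and allow $C$ to depend on the $L^\infty_tL^2_x$ norm of $u$ there. Let $m(\cdot,t)$ be the spatial Hardy--Littlewood maximal function of $\chi_{B_{2R}}H(\cdot,t,|\na u|)^{1/p}$.

Let $x\in B_R$ be a Lebesgue point of $u(\cdot,t)$ and put $h:=|u(x,t)|$. If $h$ exceeds a fixed large constant, the radius $\varrho:=Ch^{-2/n}$ satisfies $\varrho\le R$ and $|(u(\cdot,t))_{B_\varrho(x)}|\le h/2$. Summing the Poincar\'e inequality over dyadic radii, we find a ball $B'\subset B_\varrho(x)$ centered at $x$ with $h/\varrho\le c\fint_{B'}|\na u|\,dx$. With $a^-:=\inf_{B_\varrho(x)}a(\cdot,t)$, Jensen's inequality gives
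\[
(h/\varrho)^p+a^-(h/\varrho)^q\le c\,m(z)^p .
\]
Put $b:=\min\{2p/n,\ 2(p+\alpha)/n-(q-p)\}>0$. Since $a(z)\le a^-+L\varrho^\alpha$, we obtain
\[
H(z,h)\le c\bigl(\varrho^p+\varrho^{p+\alpha}h^{q-p}\bigr)m^p\le Ch^{-b}m^p .
\]
As $H(z,h)\le ch^q$, we conclude that
\begin{equation}\label{low}
H(z,|u|)^{1+b/q}+|u|^{p(n+2)/n}\le C(1+m^p)\quad\text{a.e.\ in }B_R\times(t_1,t_2).
\end{equation}
Choose $\delta_1\in[\delta_0,1)$ with $p\delta_1>1$ and $\delta_1(1+b/q)\ge1$. By the maximal theorem $m^{p\delta_1}$ is integrable, so $\Theta\in L^1_{\loc}$. Theorem \ref{main} with $\gamma=0$ shows that $u$ is a weak solution. Now $m^p$ is integrable. Under the additional assumptions, \eqref{low} gives $\Theta\in L^{1+\gamma'}_{\loc}$ with $\gamma'\in(0,1]$ depending only on the data and $\gamma$. We apply Theorem \ref{main} once more.
\end{proof}

\section{Proof of Theorem \ref{uniq}}\label{sec5}

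Let $(w,\sigma,\ell)$ be admissible in $U$, with $H(\ell)\in L^1(U)$. Since $q\le p+\alpha$, we may fix $M$, take $D=M^\alpha$, and let $\la\to\infty$ in Lemma \ref{key}. This gives
\begin{equation}\label{ren}
\int\ip{\sigma}{\na(\eta D\Psi_M(w))}\,dz=\int\Psi_M(w)\eta_t\,dz ,
\end{equation}
first for $\eta\ge0$ and then, by linearity, for all $\eta\in C_c^\infty(U)$. For (i), we use the triple of Section \ref{sec4} and let $M\to\infty$. Dominated convergence applies by \eqref{psi} and \eqref{young}.

For (ii), let $w:=u-v$, $\sigma:=\mA(z,\na u)-\mA(z,\na v)$ and $\ell:=1+|\na u|+|\na v|$. For $t\le0$ put $w=0$, $\sigma=0$, $\ell=1$ and $a=0$. Then \eqref{coef} and $w_t=\dv\sigma$ hold in $\Om\times(-1,T)$, and hence so does \eqref{ren}.

We claim that \eqref{ren} remains true for $\eta=\eta_0(t)$ with $\eta_0\in C_c^\infty(-1,T)$. On the torus this follows from a partition of unity. On a Lipschitz domain, let $S_d$ be the set of points of $\Om$ at distance less than $d$ from $\partial\Om$. Take $\eta=\eta_0(t)\zeta_d(x)$, where $\zeta_d\in C_c^\infty(\Om)$, $0\le\zeta_d\le1$, $\zeta_d=1$ outside $S_d$ and $|\na\zeta_d|\le C/d$. The map $\psi:=D\Psi_M(w)$ has zero lateral trace, $|\psi|\le cM$ and $|\na\psi|\le c\ell$. Cover $S_d$ by balls of radius $2d$ centered on $\partial\Om$, with bounded overlap. If $a^-(t)$ is the infimum of $a(\cdot,t)$ on the part of one such ball in $\Om$, then $q-p\le\alpha$ implies that there
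\[
H(z,|\psi|/d)\le C_M(|\psi|/d)^p+a^-(t)(|\psi|/d)^q .
\]
By \eqref{young} and the Poincar\'e inequality at the boundary,
\[
\int_0^T\!\!\int_\Om|\sigma||\psi||\na\zeta_d|\,dz\le C_M\int_0^T\!\!\int_{S_{2d}}H(\ell)\,dz\to0\qquad(d\to0).
\]
This proves the claim.

By monotonicity, $\ip{\sigma}{\na[D\Psi_M(w)]}=\ip{\sigma}{\na w}\ge0$ on $\{|w|\le M\}$. As $w=0$ for $t<0$, we obtain for a.e.\ $t$
\[
\int_\Om\Psi_M(w(x,t))\,dx\le c\int_{\Om_T\cap\{|w|>M\}}H(\ell)\,dz .
\]
The right-hand side tends to zero as $M\to\infty$, and Fatou's lemma gives $w=0$. \qed

\section{Proof of Theorem \ref{counter}}\label{sec6}

\subsection{Basic settings}
It is enough to take $n=2$, since one can add variables on which nothing depends. Spatial norms refer to $\TT^2$. A function is called $r$-periodic if it has period $r$ in each spatial variable.
\begin{enumerate}
\item[1.] We call a coefficient \emph{tame} on a time interval if the interval splits into finitely many subintervals on each of which either $a\equiv0$ or $\inf a>0$. On each subinterval, \eqref{model} then has standard $p$-growth or $q$-growth. By monotone operator theory \cite[Chapter 2]{Li}, each bounded initial datum generates a unique solution of finite energy which is continuous in time with values in $L^2$. It preserves its mean and satisfies
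\begin{equation}\label{en}
\|u(t')\|_2^2+2\int_t^{t'}\!\!\int_{\TT^2}H(|\na u|)\,dz=\|u(t)\|_2^2 .
\end{equation}
The $L^2$ and $L^\infty$ distances between two solutions do not increase. By uniqueness, a period shared by $a$ and the datum is a period of the solution.
\item[2.] Fix $E\in C_c^\infty(-1,1)$ with $|E'|\le1$ and $E'=1$ near $0$. For $k\ge3$ let $r_k:=2^{-k}$, $\omega_k:=k^{-2}$, and for $y\in\RR$ let
\[
E_k(y):=r_k\omega_k\sum_{j\in\ZZ}E\Bigl(\frac{y-jr_k/2}{r_k\omega_k}\Bigr),\qquad f_k(y):=\bigl(1-E_k'(y)\bigr)\sgn\sin\frac{2\pi y}{r_k}.
\]
The function $f_k$ vanishes near $(r_k/2)\ZZ$, so it is smooth. It satisfies $f_k(y+r_k/2)=-f_k(y)$ and $|f_k|=1-E_k'\le2$. Moreover $|E_k|\le cr_k\omega_k$ and $|f_k'|\le c/(r_k\omega_k)$, and both $E_k$ and $f_k'$ are supported in a set of density $4\omega_k$.
\item[3.] Put $P_k(x):=f_k(x_i+r_k/4)$, where $i=1$ for odd $k$ and $i=2$ for even $k$. Then $P_k$ is $r_k$-periodic with mean zero, $|P_k|\le2$ and $\|P_k\|_2\ge(1-4\omega_k)^{1/2}\ge0.7$.
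\end{enumerate}

\subsection{One step of the cascade}

\begin{lemma}\label{step}
Let $q>p+\alpha$, $k\ge3$ and $T_k:=4(r_k\omega_k)^p$. There is an $r_k$-periodic tame coefficient $a_k$ on $[0,T_k]$, satisfying \eqref{coef} with $L=1$, such that every solution $u$ to \eqref{model} with this coefficient obeys
\begin{equation}\label{step:est}
\|u(T_k)-P_k\|_2^2\le\|u(0)-P_{k+1}\|_2^2+ck^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $r=r_k$, $\omega=\omega_k$, $\tau=(r\omega)^p$, and let $p',q'$ be the conjugate exponents. We construct $a$, a Lipschitz function $v$ that joins $P_{k+1}$ to $P_k$, and bounded fields $\sigma_1,\sigma_2$, such that $\sigma_2=0$ where $a=0$ and
\begin{equation}\label{cost}
v_t=\dv(\sigma_1+\sigma_2),\qquad\int_0^{T_k}\!\!\int_{\TT^2}\Gamma\,dz\le c\omega,\qquad\Gamma:=H(|\na v|)+|\sigma_1|^{p'}+a^{1-q'}|\sigma_2|^{q'}.
\end{equation}
This suffices. Indeed, Young's inequality gives $\ip{\mA_0(z,\xi)-\sigma_1-\sigma_2}{\xi-\na v}\ge-c\Gamma$ for every $\xi$. Hence $\frac d{dt}\|u-v\|_2^2\le c\int\Gamma\,dx$, which implies \eqref{step:est}.

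Fix smooth, even, $1$-periodic functions $b_1,b_2,\vartheta\ge0$ such that $b_1$ and $b_2$ have mean one, $\vartheta\le1$, $\vartheta=0$ on $\supp b_1$ and $\vartheta=1$ on $\supp b_2$. The staircases
\[
S_i(y):=\int_0^yb_i(y'/\omega^2)\,dy'\qquad(i=1,2)
\]
are odd and satisfy $|S_i'|\le c$ and $|S_i(y)-y|\le c\omega^2$.

Let $(f,g)$ be $(f_k,f_{k+1})$ or $(f_{k+1},f_k)$, with respective periods $\varrho,\varrho'\in\{r,r/2\}$. In the two steps below we join $f(x_1+\varrho/4)$ to $S_1(f(x_1)g(x_2))$ in time $2\tau$, at cost $c\omega$. After naming the coordinates appropriately, this joins both $P_{k+1}$ and $P_k$ to one and the same function. We then follow the path from $P_{k+1}$ forwards and the path from $P_k$ backwards. Reversing time only changes the signs of $\sigma_1$ and $\sigma_2$.

\textbf{Step 1: Cutting.} Let $a=0$, $\sigma_2=0$, $\tilde f:=f(x_1+\varrho/4)$ and $V_0:=\tilde f\,|g(x_2)|$. Let $v$ interpolate linearly in time from $\tilde f$ to $S_1(V_0)$ over an interval of length $\tau$. Write $|g|=1-E_g'$, where $E_g$ is $E_k$ or $E_{k+1}$. Then $v_t=\dv\sigma_1$ with
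\[
\sigma_1:=\frac1\tau\Bigl(\int_0^{x_1}\bigl(S_1(V_0)-V_0\bigr)(y,x_2)\,dy,\ -\tilde fE_g(x_2)\Bigr).
\]
The integrand changes sign under a shift by $\varrho/2$ in $y$. Hence the first component of $\tau\sigma_1$ is periodic and bounded by $cr\omega^2$. The second is bounded by $cr\omega$, and $|\na v|\le c/(r\omega)$. Both the second component and $\na v$ vanish outside a set of measure $c\omega$. Since $\tau^{1-p'}=(r\omega)^{-p'}$, the cost of this step is at most
\[
c\tau\omega(r\omega)^{-p}+c\tau^{1-p'}\bigl((r\omega^2)^{p'}+\omega(r\omega)^{p'}\bigr)\le c\omega .
\]

\textbf{Step 2: Sliding.} Let $b(x_2):=\frac\varrho{4\tau}\sgn\sin(2\pi x_2/\varrho')$, and let $\psi$ be a periodic primitive of $b$ with $|\psi|\le cr^2/\tau$. For $0\le t\le\tau$ put
\[
V(x,t):=f\bigl(x_1+\varrho/4-tb(x_2)\bigr)\,|g(x_2)| .
\]
This function is smooth, because $g$ vanishes near the jumps of $b$. It solves $V_t+b\,\partial_1V=0$, with $V(0)=V_0$ and $V(\tau)=f(x_1)g(x_2)$. At each time $|\na V|\le c/(r\omega)$, and $\na V=0$ outside a set of measure $c\omega$. Define
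\begin{gather*}
v:=S_1(V),\qquad a:=c_0(r\omega^3)^\alpha\,\vartheta(V/\omega^2)+r^q,\\
\sigma_1:=\bigl(b\,[S_2(V)-S_1(V)],\,0\bigr),\qquad\sigma_2:=\psi\,\bigl(\partial_2[S_2(V)],\,-\partial_1[S_2(V)]\bigr).
\end{gather*}
We have $\dv\sigma_2=-b\,\partial_1[S_2(V)]$, and therefore $\dv(\sigma_1+\sigma_2)=-b\,\partial_1[S_1(V)]=v_t$. The function $\vartheta(V/\omega^2)$ takes values in $[0,1]$ and has spatial Lipschitz constant at most $c/(r\omega^3)$. Thus \eqref{coef} holds with $L=1$ if $c_0>0$ is a small constant. Also $\inf a\ge r^q>0$.

Where $\na v\ne0$ we have $a=r^q$. Where $\sigma_2\ne0$ we have $a\ge c_0(r\omega^3)^\alpha$. Finally $|\sigma_1|\le cr\omega^2/\tau$ and $|\sigma_2|\le cr/(\tau\omega)$. Integrating over $\TT^2\times(0,\tau)$, we find
\begin{gather*}
\int H(|\na v|)\,dz\le c\omega+cr^p\omega^{p-q},\qquad\int|\sigma_1|^{p'}dz\le c\omega^{p'},\\
\int a^{1-q'}|\sigma_2|^{q'}dz\le c\tau(r\omega^3)^{-\frac\alpha{q-1}}\Bigl(\frac r{\tau\omega}\Bigr)^{q'}=c\,r^{\frac{q-p-\alpha}{q-1}}\,\omega^{-\frac{p+q+3\alpha}{q-1}} .
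\end{gather*}
Since $q>p+\alpha$, $r=2^{-k}$ and $\omega=k^{-2}$, each of these is at most $c\omega$. This proves \eqref{cost}.
\end{proof}

\subsection{Construction of the solutions}
Let $K\ge3$ be so large that $c\sum_{k\ge K}k^{-2}\le1/25$, with $c$ from \eqref{step:est}. Put $t_k:=\sum_{j\ge k}T_j$. Define $a(x,t):=a_k(x,t-t_{k+1})$ for $t_{k+1}<t\le t_k$ and $k\ge K$, and $a:=0$ at all other times. This coefficient is tame on $[t,\infty)$ for every $t>0$.

For $m>K$ let $u_m$ be the solution on $[t_m,\infty)$ with $u_m(t_m)=P_m$. It has mean zero and $|u_m|\le2$. It is $r_K$-periodic at all times, and $r_k$-periodic for $t\le t_k$ when $K\le k\le m$. Summing \eqref{step:est} gives $\|u_m(t_K)-P_K\|_2\le1/5$. Hence, by \eqref{en},
\begin{equation}\label{lower}
\|u_m(t)\|_2\ge1/2\qquad(t_m\le t\le t_K).
\end{equation}

\textbf{Step 1: Passing to the limit.} Given $u_0$ with $\|u_0\|_\infty\le1/10$, let $\tilde u_m$ be the solution with $\tilde u_m(t_m)=u_0+P_m$. Then
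\begin{equation}\label{close}
|\tilde u_m-u_m|\le\|u_0\|_\infty,\qquad\int_{t_m}^\infty\!\!\int_{\TT^2}H(|\na\tilde u_m|)\,dz\le3 .
\end{equation}
Since $|\mA_0(z,\xi)|^{q'}\le c(1+H(|\xi|))$, the time derivatives are bounded in $L^{q'}_tW^{-1,q'}_x$ on bounded time intervals. By the Aubin--Lions lemma and the uniform bound, a subsequence of $\tilde u_m(t)$ converges in $L^2$ for a.e.\ $t>0$. By the $L^2$ contraction property, it then converges in $L^2$ uniformly on $[t,\infty)$ for each $t>0$. The limit $u$ is a solution on each such interval, and by \eqref{en} it obeys the energy bound in \eqref{close} on $(0,\infty)$.

For smooth $\phi$ and $t_m\le t\le1$, H\"older's inequality gives
\[
\Bigl|\int_{\TT^2}(\tilde u_m(t)-u_0-P_m)\phi\,dx\Bigr|\le c\|\na\phi\|_\infty\,t^{1/q}.
\]
As $P_m\rightharpoonup0$, it follows that $u(t)\rightharpoonup u_0$ as $t\downarrow0$. We denote this solution by $u[K,u_0]$.

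\textbf{Step 2: Proof of (i).} Let $u:=u[K,0]$ for $t>0$ and $u:=0$ for $t\le0$. This function is weakly continuous at $t=0$, so it is a bounded solution of finite energy on $\TT^2\times\RR$. For $t_{k+1}<t<t_k$ and $k\ge K$, the function $u(t)$ is $r_k$-periodic with mean zero, and $\|u(t)\|_2\ge1/2$ by \eqref{lower}. The Sobolev--Poincar\'e inequality on a period cell gives $\|\na u(t)\|_1\ge1/(cr_k)$. Hence
\[
\int_{t_{k+1}}^{t_k}\!\int_{\TT^2}|\na u|^{p+\ve}\,dz\ge T_k(cr_k)^{-p-\ve}=4c^{-p-\ve}\,2^{k\ve}k^{-2p}\to\infty\qquad(k\to\infty).
\]

\textbf{Step 3: Proof of (ii).} Consider the solutions on $\TT^2\times[0,\infty)$ with $a\equiv0$, mean zero and $|u|\le2$. By \eqref{en} and the Sobolev--Poincar\'e inequality, they satisfy $t\|u(t)\|_2^p\le c$. By the interior H\"older estimate for bounded solutions of the parabolic $p$-Laplace equation \cite[Chapters III and IV]{DB}, the functions $u(t)$ with $t\ge1$ are equicontinuous. Hence for each $j\ge1$ there is a time $\tau_j$ after which all these solutions are bounded by $2^{-j}/10$. By scaling, the time $\tau_jr_K^p$ suffices for those that are $r_K$-periodic.

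Choose $K_j\ge K$ so large that $s_j:=t_{K_j}+\tau_jr_{K_j}^p\le2^{-j}$. Let $I_1,I_2,\dots$ be consecutive intervals of lengths $s_1,s_2,\dots$, starting at $t=0$. Put $u=0$ and $a=0$ for $t\le0$. On $I_j$, let $u$ be the time translate of $u[K_j,u_{0,j}]$, with the corresponding coefficient, where $u_{0,j}$ is the value already reached at the left endpoint. By \eqref{close} and the choice of $\tau_j$,
\[
\|u_{0,j+1}\|_\infty\le\|u_{0,j}\|_\infty+2^{-j}/10 .
\]
So $\|u_{0,j}\|_\infty\le1/10$ for all $j$, the construction can be continued indefinitely, and $|u|\le3$. For $\delta\in(0,1)$, H\"older's inequality gives
\[
\sum_j\int_{I_j}\int_{\TT^2}H(|\na u|)^\delta\,dz\le3\sum_j2^{-j(1-\delta)}<\infty .
\]
In particular $\na u$ and $\mA_0(z,\na u)$ are integrable up to $T_*:=\sum_js_j$. Thus $u(t)$ has a bounded weak limit as $t\uparrow T_*$, and we continue from this datum with $a=0$. The resulting function is weakly continuous in time, so it is a very weak solution on $\TT^2\times\RR$.

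On the final part of $I_j$, of length $\tau_jr_{K_j}^p$, we have $a=0$. There $\|u(t)\|_2$ decreases from at least $2/5$, by \eqref{lower} and \eqref{close}, to at most $1/10$. By \eqref{en},
\[
\int_{I_j}\int_{\TT^2}|\na u|^p\,dz\ge\frac3{40}\qquad\text{for every }j .
\]
Hence $\na u\notin L^p(\TT^2\times(0,T_*))$. \qed

\end{document}
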